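\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\wht}{\widehat}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Po}{P^{\circ}}
\newcommand{\Eo}{E^{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mode}{mode}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\begin{center}
{\bf THE MINIMUM CHANGE-POINT ESTIMATION ERROR\\
FOR SEQUENCES WITH AN UNKNOWN COMMON INTENSITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
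We study $N$ normal sequences of length $T$ whose change-points are generated from a common,
unobserved intensity function with mean $q\to0$. We find the asymptotically largest probability
of locating a change-point exactly and the smallest expected location error. Their form depends
on whether $Nq$ tends to zero, to a positive constant or to infinity. One algorithm, which knows
neither the intensities nor their distribution nor the distribution of the jumps, attains the
first value by reporting a mode and the second by reporting a median. The only restriction on
$N$ and $q$ is that $\min(N,1/q)$ be at most polynomial in $T$. We deduce a necessary and
sufficient condition for asymptotically zero error. For $N=1$ the results remove the condition
$q=o(1/\log T)$ of Chan (2023) and show that his lower bound on the expected error is attained.
\end{abstract}

\section{Introduction}

A jump of fixed size in the mean of a normal sequence cannot be located with certainty, however
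long the sequence is. Hinkley (1970) described the limiting error of the maximum likelihood
estimator through a two-sided random walk. Bayes-type estimators are the efficient ones in such
problems; see Ibragimov and Has'minskii (1981) and, for time series, Chan, Ng, Yau and Yu (2021).
For a sequence with many change-points, Verzelen, Fromont, Lerasle and Reynaud-Bouret (2023)
obtained the optimal localization rates up to constants, with a detection threshold governed by
the logarithm of the ratio of length to spacing. Davis and Walther (2026) showed that control of
the false discovery rate permits a threshold that adapts to the number of change-points.

Yao (1984) treated the change-points of one sequence as random. Fan and Mackey (2017) gave
several sequences a common random probability of change at each location. They developed
empirical Bayes algorithms for this model and assessed them numerically.

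The closest work is Chan (2023), whose criteria we adopt. For one sequence with constant intensity
$q$, he bounded the probability of no error by a constant $\beta_{\rm upper}$, and showed that his
scan-CUSUM algorithm attains it when $q=o(1/\log T)$. He also gave a lower bound
$\gamma_{\rm lower}$ for the expected error, which scan-CUSUM misses by 7--9\%. For a
non-constant intensity that is {\it known} to the algorithm he determined when the error can
vanish, again with $q=o(1/\log T)$. For $N$ sequences with an {\it unknown} intensity he proposed
an EM procedure and studied it by simulation. We know of no optimality theory for this last problem.

\subsection{Contributions of this paper}

We solve the problem with unknown intensity, with exact constants, under both criteria. The
distribution of the intensities may vary with $T$ in any way, $q$ may tend to zero arbitrarily
slowly, and $N$ may be fixed or growing. Theorem \ref{thm1} gives bounds that hold for all
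algorithms, and Theorem \ref{thm2} shows that an adaptive algorithm attains them. Both theorems
also cover known intensities. Theorem \ref{thm3} shows that zero error requires exactly one
condition in addition to Chan's, which relates $N$ to the distribution of the intensities.

The hardest case is $Nq\to c\in(0,\infty)$. The intensities cannot then be estimated consistently,
and small jumps link the posterior distributions at distant locations. We must show that telling
an algorithm the truth far from a change-point does not help it. Statements of this kind can fail;
see Rebeschini and van Handel (2015). Our proof adapts the bounded boundary energy argument of
Bricmont, Lebowitz and Pfister (1979).

The results are asymptotic, and concern normal noise with known variance. The exponents in the
algorithm were chosen to keep the proofs short, and we make no claim about moderate $T$.

\subsection{Layout of the paper}

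Section 2 contains the model and the bounds, Section 3 the algorithm and its optimality, and
Section 4 the zero-error condition. The theorems are proved in Section 5 from lemmas whose proofs
are mostly in the Appendix.

\subsection{Notations}

For a non-negative summable function $y\ne0$ on $\bZ$, write $[y]=y/\sum_iy(i)$, and let
$\mode y$ and $\med y$ be the smallest mode and median of $[y]$. For a probability vector $y$ let
$R(y)=\min_u\sum_i|i-u|y(i)$. We write $\delta_t$ for the unit mass at $t$, $*$ for convolution,
$\ip{y}{z}=\sum_iy(i)z(i)$, and $E(Z;A)=E(Z\one_A)$. The standard normal density and distribution
function are $\phi$ and $\Phi$. Limits are as $T\to\infty$ unless stated otherwise, and $C$ denotes
constants that do not depend on $T$.

\section{Change-point model and estimation error bounds}

{\sc Change-point model}.
The intensities $a(1),\ldots,a(T-1)$ are i.i.d.\ from a distribution $G$ on $[0,1]$ with mean $q>0$.
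Given them, $Y^n(t)$, $1\le n\le N$, are independent Bernoulli($a(t)$) variables, and the site $t$
is a change-point of sequence $n$ if $Y^n(t)=1$. We observe
$$X^n(t)=\mu^n_{Y^n(1)+\cdots+Y^n(t-1)}+\epsilon^n(t),\qquad 1\le t\le T,$$
where $\epsilon^n(t)$, $t\in\bZ$, are i.i.d.\ N$(0,1)$. The level sequences
$(\mu^n_0,\mu^n_1,\ldots)$ are i.i.d.\ over $n$. Every jump $\mu^n_j-\mu^n_{j-1}$ has a fixed
distribution $F$ with no atom at zero. The levels, the noise and $(a,Y)$ are independent.
The quantities $N$, $G$ and $q$ may depend on $T$.

Jumps within a sequence may be dependent, so the model of Yao (1984) is included. Chan (2023) does
not state the independence of levels and locations. Oracle bounds need an assumption of this kind,
since otherwise the jumps could encode the locations.

\medskip
{\sc Definitions}.
An algorithm uses all $N$ sequences, and we evaluate its set of estimates for sequence 1. Let $J$
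be the number of change-points of that sequence. Under the law $Q$ we condition on $J\ge1$ and
choose one of them, $\tau$, uniformly. Let $\Delta$ be its jump and $d$ its distance to the nearest
estimate. Let $\Gamma$ be its distance to the nearest of $0$, $T$ and the other change-points of
sequence 1, and let $\kappa$ be the number of estimates at distance less than $\Gamma/2$ from
$\tau$. The criteria of Chan (2023) are $\alpha_T=Q(\kappa\ne1)$,
$$\beta_T=Q(d=0,\ \kappa=1),\qquad
\gamma_T(\Delta_0)=E_Q(d\mid\kappa=1,\ |\Delta|\ge\Delta_0).$$
Throughout, $\Delta_0>0$ is such that $|\Delta|\ge\Delta_0$ has positive probability.

To describe the bounds, let $\Delta\sim F$, let $S$ be an independent two-sided standard normal
random walk with $S(0)=0$, and put
$$p(i)=\exp(\Delta S(i)-\tfrac12|i|\Delta^2),\qquad \pi=[p].$$
We call $\pi$ a profile, and write $P_t$ for the law of $\pi(\cdot-t)$. Let $a^*$ have the
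size-biased law $q^{-1}a\,G(da)$. We define random weights $w$, independent of $(\Delta,p)$ and
with $w(0)=1$, in three cases. Every sequence of models has a subsequence in one of them.

\begin{enumerate}
\item[(S)] $Nq\to0$. Draw $K\sim{\rm Binomial}(N-1,a^*)$. Let $w$ be the product of $K$
independent copies of $p$, each with its own jump.

\item[(D)] $Nq\to\infty$. Let $w(i)=a_i/a^*$ for $i\ne0$, where $a_i$, $i\in\bZ$, are i.i.d.\ $G$
and independent of $a^*$.

\item[(C)] $Nq\to c\in(0,\infty)$, and the law of $Na(1)$ converges weakly to $H$, with mean
$c_0\le c$. Consider the following {\it Poisson model}. The variables $\lambda_t$, $t\in\bZ$, are
i.i.d.\ $H$, and site $t$ emits a Poisson($\lambda_t$) number of independent profiles with law
$P_t$. Let $\cD$ be the set of all emitted profiles, with their sites not recorded, and let
$m(t)=E(\lambda_t|\cD)$. With probability $1-c_0/c$ let $w=\delta_0$. Otherwise let
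$w(i)=m(i)/m(0)$, with the Poisson model tilted by the density $\lambda_0/c_0$.
\end{enumerate}
In each case $Ew(i)\le1$, so $y^*=[wp]$ is well defined. Put
$$\beta^*_T=E\max_iy^*(i),\qquad \gamma^*_T(\Delta_0)=E(R(y^*)\mid|\Delta|\ge\Delta_0).$$

\begin{thm}\label{thm1}
Let $q\to0$, and assume {\rm (S)}, {\rm (C)} or {\rm (D)}. Every algorithm, even one that knows
all the distributions in the model, satisfies
$$\limsup(\beta_T-\beta_T^*)\le0 .$$
If $\alpha_T\to0$, it also satisfies $\liminf(\gamma_T(\Delta_0)-\gamma_T^*(\Delta_0))\ge0$.
For algorithms that are given the function $a$, the same bounds hold for every $N$ with the
weights of {\rm (D)}.
\end{thm}

{\sc Remarks}.
By Corollary 8.44 of Siegmund (1985), as applied in Chan (2023), $P(\mode p=0|\Delta)$ equals
$\psi(\Delta)=\exp\{-2\sum_{i\ge1}i^{-1}\Phi(-\sqrt i|\Delta|/2)\}$. We check in Section 5 that
\begin{equation}\label{formulas}
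\beta^*_T=\begin{cases}
E\,\psi\big((\Delta_1^2+\cdots+\Delta_{K+1}^2)^{1/2}\big)&\text{in (S)},\\
1-c_0/c+c^{-1}E\max_im(i)\pi(i)&\text{in (C)},\\
q^{-1}E\max_ia_i\pi(i)&\text{in (D)}.
\end{cases}
\end{equation}
Here $\Delta_1,\Delta_2,\ldots$ are i.i.d.\ $F$, and $m$ is untilted and independent of $\pi$.
For $N=1$ the bounds reduce to Chan's constants $\beta_{\rm upper}=E\psi(\Delta)$ and
$\gamma_{\rm lower}(\Delta_0)=E(|\med p|\mid|\Delta|\ge\Delta_0)$.

\section{Optimality for unknown intensity functions}

The algorithm finds local maxima of a scan statistic, as in Niu and Zhang (2012). It selects the
window by comparing the number of detections with a target, in the spirit of Benjamini and Hochberg
(1995). Like the extended scan-CUSUM, it then multiplies a local likelihood by weights. When
change-points are plentiful the weights come from averaging over sites at which the data look
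alike, an idea that goes back to Robbins (1956).

\medskip
{\sc Definitions}.
For $k\in\{2,4,8,\ldots\}$ let
$$h=k^{14},\quad\theta=k^{-2},\quad r=\lceil k^{1/5}\rceil,\quad \cS=\{3h,\ldots,T-3h\}.$$
Write $\bar X^n(u,v]$ for the average of $X^n(u+1),\ldots,X^n(v)$.
\begin{enumerate}
\item Peaks. Let $Z^n(t)=\bar X^n(t,t+h]-\bar X^n(t-h,t]$. A site $t\in\cS$ is a peak of sequence
$n$ if $|Z^n(t)|\ge\theta$ and $|Z^n(t)|>|Z^n(u)|$ for all other $u\in\cS$ within $4h$ of $t$.
Let $V_k$ be the total number of peaks in all sequences.

\item Fitted profiles. Let $\wht\mu^n_-(t)=\bar X^n(t-2h,t-h]$ and
$\wht\mu^n_+(t)=\bar X^n(t+h,t+2h]$. The fitted profile of a peak $t$ is the probability vector
on $|u-t|<h$ given by
$$\wht\pi(u)\propto\prod_{v=t-h+1}^u\phi(X^n(v)-\wht\mu^n_-(t))
\prod_{v=u+1}^{t+h}\phi(X^n(v)-\wht\mu^n_+(t)).$$

\item Signs. With $D^n(t)=\wht\mu^n_+(t)-\wht\mu^n_-(t)$, let
$$\zeta^n(t)=\sgn(X^n(t+1)-X^n(t))\,\sgn(D^n(t))\,\one_{\{|D^n(t)|\ge\theta\}}.$$
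Given $a$, its mean is nearly proportional to $a(t)$.

\item Types. When $N\ge h$, let $\cR=\{2,\ldots,1+\lceil N/r\rceil\}$ and
$\cF=\{2,\ldots,N\}\setminus\cR$. The level-$j$ {\it record} of a profile $\pi$ at a site $s$
consists of $\mode\pi-s$ and the values $\pi(s+i)$, $|i|\le j$, rounded down to multiples of
$2^{-j}$. The {\it type} $\varphi^j(s)$ consists of $j$ lists. For $1\le L\le j$, take the fitted
profiles of sequences in $\cF$ whose modes are within $L$ of $s$, in order of sequence number.
List $L$ holds the level-$j$ records at $s$ of the first $j$ of them, or of all if there are fewer.
Note that $\varphi^j(s)$ determines the types of lower level.
\end{enumerate}

{\sc Algorithm}.
\begin{enumerate}
\item Use the smallest $k$ with $V_k\ge NTe^{-k}$, denoted $\wht k$. If there is none, report no
change-points.

\item For each peak $t$ of sequence 1, with fitted profile $\wht\pi$ and $s=\mode\wht\pi$, define
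weights $W$ on $[s-r,s+r]$ as follows, with $W=0$ elsewhere.

{\it Pooling}, if $N<h$ or $V_k<\sqrt T$. Let $W$ be the product of the fitted profiles of the
first $r$ other sequences that have a peak within $h$ of $t$, or of all of them if there are fewer.
An empty product is 1.

{\it Averaging}, otherwise. For $|i|\le r$ let
$$W(s+i)=\Big(\sum_{u\in\cS:\ \varphi^r(u)=\varphi^r(s)}\ \sum_{n\in\cR}\zeta^n(u+i)\Big)^+.$$
If $W\wht\pi$ vanishes identically, replace $W$ by 1 on $[s-r,s+r]$.

\item For each peak report $\mode(W\wht\pi)$ (mode version) or $\med(W\wht\pi)$ (median version).
\end{enumerate}

\begin{thm}\label{thm2}
Assume {\rm (S)}, {\rm (C)} or {\rm (D)}, and that
\begin{equation}\label{growth}
q\to0,\qquad\min(N,1/q)\le T^{C_0}\ \text{ for some constant }C_0.
\end{equation}
Then both versions satisfy $\alpha_T\to0$. The mode version satisfies $\beta_T-\beta^*_T\to0$, and
the median version satisfies $\gamma_T(\Delta_0)-\gamma^*_T(\Delta_0)\to0$ for every $\Delta_0$.

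If $a$ is known, run the algorithm on sequence $1$ alone with $W=a$ on $[s-r,s+r]$. The same
conclusions then hold, with the weights of {\rm (D)}, whenever $q\to0$.
\end{thm}

Passing to subsequences gives the first statement below. The second is the case $N=1$.

\begin{cor}
Under {\rm (\ref{growth})} alone, the value of $\beta_T$ for the mode version is within $o(1)$ of
the supremum over all algorithms. If $N=1$ and $q\to0$ at any rate, the mode version has
$\beta_T\to\beta_{\rm upper}$ and the median version has
$\gamma_T(\Delta_0)\to\gamma_{\rm lower}(\Delta_0)$.
\end{cor}

\section{Zero error with multiple sequences}

\begin{thm}\label{thm3}
Assume {\rm (\ref{growth})}, with $a$ unknown. An algorithm with $\beta_T\to1$ exists if and only if
\begin{equation}\label{zero}
\frac1q\int_0^1(1-G(x))^2dx\to0\quad\text{and}\quad\frac1q\int_0^{1/N}(1-G(x))\,dx\to0 .
\end{equation}
In that case the mode version is such an algorithm.
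\end{thm}

The first condition is the one that Chan (2023) found for known intensities. The second says that
a typical change-point is shared by a growing number of sequences.

\medskip
{\sc Examples}. These are the three families in Chan's simulations.
\begin{enumerate}
\item If $G$ is the point mass at $q$, then $\beta^*_T\to\beta_{\rm upper}$ for every $N$. Our
algorithm therefore loses nothing asymptotically by looking for shared structure. In Chan's
simulation the EM procedure lowered $\beta_T$ from 0.308 to 0.271.

\item If $G$ has mass $\varepsilon$ at $q/\varepsilon$ and the rest at 0, then (\ref{zero}) says
that $\varepsilon\to0$ and $Nq/\varepsilon\to\infty$.

\item If $G$ is Beta$(\frac q{1-q},1)$, then $a^*$ is asymptotically uniform and (\ref{zero}) holds
exactly when $N\to\infty$. For fixed $N$ the optimal no error probability tends to
$N^{-1}\sum_{n=1}^NE\psi((\Delta_1^2+\cdots+\Delta_n^2)^{1/2})$.
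\end{enumerate}

{\sc Remarks}.
The growth condition in (\ref{growth}) cannot simply be dropped, although we do not claim that it
is the weakest possible. Take the levels $0,1,2,\ldots$, and in Example 2 let $\varepsilon=T^{-2}$,
$q/\varepsilon=e^{-2T}$ and $N=\lceil Te^{2T}\rceil$. Then (\ref{zero}) holds. With probability
tending to 1, $\tau$ is the only site with positive intensity. Given this and $\tau$, each other
sequence has chi-square divergence at most $e^{-3T}$ from pure noise. Since $Ne^{-3T}\to0$, these
sequences are useless, and $\limsup\beta_T\le\beta_{\rm upper}<1$.

\section{Proofs}

Lemmas \ref{lem1} and \ref{lem2} are proved in Appendices A and B. Let $\nu=\sum_tP_t$, which is
shift invariant, and let $\nu_0$ be the law of $\pi$ after shifting its mode to 0.

\begin{lem}\label{lem1}
{\rm (a)} $P_t(d\pi)=\pi(t)\nu(d\pi)$. Under $P_t$, the mode $s$ and the centred profile
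$x=\pi(s+\cdot)$ have joint law $x(t-s)\nu_0(dx)$, $s\in\bZ$.

{\rm (b)} Let $g(t)=E\pi(t)$. Then $\int\pi(s)\pi(t)\,d\nu=g(t-s)$. The Fourier transform of $g$ is
bounded below by a constant $g_{\min}>0$, and $g$ has a convolution inverse $g^{-1}\in\ell^1$.

{\rm (c)} Let $\chi_s(\pi)=\|\pi\one_{(-\infty,s]}\|_2\,\|\pi\one_{(s,\infty)}\|_2$. Then
$E\sum_s\chi_s(\pi)<\infty$.
\end{lem}

In the Poisson model, for a finite interval $B$ and $t\in B$, let $m_B(t)$ be the conditional mean
of $\lambda_t$ given the set of profiles emitted from $B$.

\begin{lem}\label{lem2}
If $0<c_0<\infty$, then $m(t)\ge m_{\min}$ for a constant $m_{\min}>0$, and
$E|m_B(t)-m(t)|\to0$ as $B\uparrow\bZ$.
\end{lem}

By Lemma \ref{lem1}(a), which also holds given $\Delta$, we have $E(\max\pi|\Delta)=\psi(\Delta)$
and $E(R(\pi)|\Delta)=E(|\med\pi|\,|\Delta)$. For a stationary $m\ge0$ independent of $\pi$, it gives
$$E(m(0)\max[m\pi])=\int E(\ip mx\max[mx])\,\nu_0(dx)=E\max_im(i)\pi(i).$$
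A product of independent copies of $p$ with jumps $\Delta_n$ has the law of $p$ with jump
$(\sum\Delta_n^2)^{1/2}$. These facts prove (\ref{formulas}) and the remark following it.
Also $y^*(i)\le\sqrt{w(i)p(i)}$, so
\begin{equation}\label{tailstar}
E(y^*(i)|\Delta)\le e^{-|i|\Delta^2/8}.
\end{equation}

{\sc A change of measure}.
Under $\Po$, choose $\tau$ uniformly from $\{1,\ldots,T-1\}$ and condition the model on $Y^1(\tau)=1$.
Then $a(\tau)$ has the law of $a^*$, and the other sites are unaffected. With $z=(T-1)q$,
$$\frac{dQ}{d\Po}=\frac{z}{J\,P(J\ge1)}\le\frac{1+z}J .$$
Under $\Po$, $J-1$ is Binomial$(T-2,q)$, so $\Eo J^{-2}\le\min(1,2z^{-2})$. Hence for every random
variable $\Psi$,
\begin{equation}\label{transfer}
E_Q|\Psi|\le(6\,\Eo\Psi^2)^{1/2}.
\end{equation}
Statements ``in probability'' refer to $\Po$.

A change-point $u$ of sequence $n$, with jump $\Delta$, defines a copy of $p$ through
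$S(i)=-\sum_{v=u+1}^{u+i}\epsilon^n(v)$ and $S(-i)=\sum_{v=u-i+1}^u\epsilon^n(v)$, $i>0$.
Its {\it ideal profile} is $[p](\cdot-u)$, which has law $P_u$. When the levels are known, $p(i)$ is
the likelihood ratio for moving the change-point to $u+i$ without crossing another one. Let $\pi^1$
be the ideal profile of $\tau$.

Let $K=\sum_{n\ge2}Y^n(\tau)$. In case (C),
$\Po(K=l)\to c^{-1}\int\lambda^{l+1}e^{-\lambda}dH/l!$, and these limits sum to $c_0/c$. In case (S)
we may pass to a subsequence along which every $\Po(K=l)$ converges. In both cases choose
$K_T\to\infty$ so slowly that $\Po(K\le K_T)$ tends to the sum of the limits. Then $K$ and $Na(\tau)$
are tight on $\{K\le K_T\}$, while $Na(\tau)\to\infty$ in probability on $\{K>K_T\}$.

\medskip
{\sc Poisson approximation}.
Consider case (C) with $c_0>0$, condition on $K\le K_T$, and shift $\tau$ to 0. In a fixed interval,
the numbers of change-points of sequences $2,\ldots,N$ at different sites are independent. They
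converge in law to the numbers of emissions in the tilted Poisson model. Since $N\to\infty$, these
change-points lie in distinct sequences with probability tending to 1, and their ideal profiles are
then independent. Hence their sites, ideal profiles and order by sequence number converge in total
variation to those of the tilted Poisson model, with the profiles put in random order.

\subsection{Proof of Theorem \ref{thm1}}

We extend the block oracle of Chan (2023). Cut the sites into consecutive blocks of length $U$, and
let $B$ be the block containing $\tau$. The oracle knows the data, $B$, all level sequences, all
$Y^n(t)$ with $t\notin B$, and the number of change-points of each sequence in $B$. In case (S) it
also knows $a_+=\sum_ta(t)$. In case (D), and when $a$ is given, it knows $a$.

Let $\cE_1$ be the event that $B$ has full length and contains only one change-point of sequence 1.
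Let $\cE$ be $\cE_1$ with the following additional requirement. In (S), all change-points in $B$ are
at one site. In (C), there are at most $K_T$ of them and they lie in distinct sequences. The oracle
is told whether $\cE$ occurs, and if it does not, it is told $\tau$ and all of $Y$.

Let $\cG$ be the resulting $\sigma$-field and $y_U$ the conditional law of $\tau$ given $\cG$. Both $J$
and $\Delta$ are $\cG$-measurable. In particular $y_U$ is the same under $Q$ and $\Po$.

\begin{lem}\label{lem3}
{\rm (a)} $\Eo(y_U(\tau+i)|\Delta)\le e^{-|i|\Delta^2/8}$.

{\rm (b)} As $T\to\infty$ and then $U\to\infty$, both $E_Q\max y_U-\beta^*_T$ and
$E_Q(R(y_U)\mid|\Delta|\ge\Delta_0)-\gamma_T^*(\Delta_0)$ tend to $0$.
\end{lem}

{\sc Proof}.
Let $y'$ be the law of $\tau$ given all the oracle's information except $X^1$. Then
$y_U(\tau+\cdot)=[w_Up]$, where $w_U(i)=y'(\tau+i)/y'(\tau)$. Given that information, $w_U(i)$ has
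mean at most 1 and is independent of the noise in sequence 1. So (a) follows as (\ref{tailstar}) did.

For (b) we compute $w_U(i)$ on $\cE$, for $\tau+i\in B$. In (S), $\Po(\cE)\to1$ because $UNq\to0$.
By symmetry the common site is uniform on $B$ before the data are seen. Thus $w_U$ is the product
of the $K$ other copies of $p$ at $\tau$.

In (D), and for given $a$, we have $\Po(\cE)\to1$ and
$y'(t)\propto a(t)\prod_{u\in B\setminus\{t\}}(1-a(u))$. With $t=\tau+i\ne\tau$,
$$w_U(i)-\frac{a(t)}{a(\tau)}=\frac{a(t)}{1-a(t)}\Big(\frac{a(t)}{a(\tau)}-1\Big)\to0$$
in probability, because $\Eo a(t)=q$ and $\Eo(a(t)/a(\tau))\le1$.

In (C), $\cE$ and $\{K\le K_T\}$ differ by an event of vanishing probability, and $y_U=\delta_\tau$
off $\cE$. On $\cE$ the sites $t_j$ of the change-points in $B$, with ideal profiles $\pi_j$, have
posterior probability proportional to
$$\prod_j\pi_j(t_j)\prod_{t\in B}\int(Na)^{k_t}(1-a)^{N-k_t}G(da),\qquad k_t=\#\{j:t_j=t\}.$$
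The integrals converge to $\int\lambda^{k_t}e^{-\lambda}dH$. Summing over the sites of the other
change-points gives $w_U(i)-m_B(\tau+i)/m_B(\tau)\to0$ in probability on $\cE$, where $m_B$ is
evaluated at their profiles. The Poisson approximation and Lemma \ref{lem2} now apply.

In every case we can therefore couple $w_U$ with $w$, keeping $(\Delta,p)$, so that
$w_U(i)-w(i)\to0$ in probability for each $i$, as $T\to\infty$ and then $U\to\infty$. By (a) and
(\ref{tailstar}), for every $\Delta_0$,
$$\Eo\Big(\sum_i(1+|i|)\,|y_U(\tau+i)-y^*(i)|;\ |\Delta|\ge\Delta_0\Big)\to0 .$$
Since $|R(y)-R(y')|\le\sum_i|i|\,|y(i)-y'(i)|$ for probability vectors, (b) holds under $\Po$.
Given $\cE_1$, the formulas above show that $(y_U(\tau+\cdot),\Delta)$ is independent of $J$. Its law
given $\cE_1$ is thus the same under $Q$ and $\Po$. Finally, $\cE_1$ has probability tending to 1
under both laws, and $R(y_U)\le U$. $\Box$

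\medskip
Given any algorithm, let $\widetilde\tau$ be the first point of $B$ at minimal distance from its set
of estimates. This is $\cG$-measurable, and $|\widetilde\tau-\tau|<U$. We claim that
$|\widetilde\tau-\tau|\le d$ on $\{\kappa=1,\Gamma>4U\}$. Indeed, if $d<U$, the estimate nearest to
$B$ is within $2U$ of $\tau$. It is therefore the one counted by $\kappa$, and $\widetilde\tau$ is its
projection onto $B$. Since $Q(\Gamma\le4U)\to0$ by (\ref{transfer}),
\begin{align*}
\beta_T&\le Q(\widetilde\tau=\tau)+o(1)\le E_Q\max y_U+o(1),\\
E_Q(d;\kappa=1,|\Delta|\ge\Delta_0)&\ge E_Q(R(y_U);|\Delta|\ge\Delta_0)-U(\alpha_T+o(1)).
\end{align*}
Lemma \ref{lem3}(b) completes the proof. $\Box$

\subsection{Proof of Theorem \ref{thm2}}

We show that the algorithm recovers the oracle posterior $y_U$. Put
$$M=\min(T,1/q),\qquad\rho=\max(q,1/(NT)).$$
By (\ref{growth}), $M\to\infty$ and $M^{-C}\le\rho\le M^{-1}$. Let $\cK$ be the set of powers of 2 in
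$[\frac14\log M,\,40\log(1/\rho)]$. Its size is bounded and its elements are of order $\log M$.
Until Section 5.2.3, and except in Lemma \ref{lem4}(b), we run the algorithm with a deterministic
$k\in\cK$. By passing to subsequences we may assume that each of the conditions $N\ge h$ and
$Nq\le M^{-1/4}$ holds either for all $T$ or for none.

Call sequence $n$ {\it quiet} if $|\sum_{v\in I}\epsilon^n(v)|\le k\sqrt{\#I}$ for all intervals $I$
within $20h$ of $\tau$. This fails with probability at most $Ch^2e^{-k^2/2}$, which is
{\it negligible}, meaning smaller than every power of $1/M$. Call the sequence {\it clean} if it is
quiet, it has at most one change-point within $20h$ of $\tau$, and $20h<\tau<T-20h$. Sequence 1 is
clean with probability $1-O(h/M)$. Let $\cA=\{Na_+\ge T^{1/4}\}$.
The next two lemmas are proved in Appendix C.

\begin{lem}\label{lem4}
The following hold for large $T$.

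{\rm (a)} If a clean sequence has a peak $t$ within $2h$ of $\tau$, then it has a change-point $u$
within $h/4$ of $t$. With $\Delta$ and $p$ belonging to $u$,
\begin{equation}\label{approx}
\Big|\log\frac{\wht\pi(u+i)}{\wht\pi(u)}-\log p(i)\Big|\le\frac{9|i|\Delta^2}k,\qquad|u+i-t|<h.
\end{equation}
Conversely, a change-point of a clean sequence that is within $h$ of $\tau$ and has
$|\Delta|\ge2\theta$ has a peak within $h/4$ of it.

{\rm (b)} There is an event $\Omega$, with $\Po(\Omega)\to1$, on which $\wht k\in\cK$, $\kappa=1$, and
the estimate counted by $\kappa$ comes from a peak within $h/4$ of $\tau$. Moreover
$\Eo(d^2;\kappa=1,|\Delta|\ge\Delta_0,\Omega^c)\to0$.

{\rm (c)} If $Nq\le M^{-1/4}$, then with probability $1-O(hM^{-1/4})$ all sequences are clean and
all change-points within $20h$ of $\tau$ are at $\tau$. If $Nq>M^{-1/4}$, the probability that
sequence $1$ is clean, $|\Delta|\ge2\theta$ and pooling is used is $O(M^{-1/4})$.

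{\rm (d)} The probability that averaging is used and $\cA$ fails is $O(T^{-1/8})$. In cases
{\rm (C)} and {\rm (D)}, $\Po(\cA)\to1$.
\end{lem}

Almost surely $\log p(i)/|i|\to-\Delta^2/2$ as $|i|\to\infty$, the mode of $p$ is unique, and no
coordinate of $[p]$ is a dyadic rational. So for almost every $(\Delta,p)$, (\ref{approx}) forces the
fitted profile to converge in $\ell^1$ to the ideal one as $k\to\infty$. Their modes, and their
records of any fixed level, then agree for large $k$.

Let $\bar\zeta$ be the mean of $\zeta^n(t)$ given that $t$ is the only change-point of sequence $n$
within $2h$ of $t$. Then $\bar\zeta\to E(2\Phi(|\Delta|/\sqrt2)-1)>0$. For a level-$r$ type $v$ and
$|i|\le r$, put
$$A_v(i)=\sum_{u\in\cS:\,\varphi^r(u)=v}a(u+i),\qquad
\wht A_v(i)=\frac1{\bar\zeta\,\#\cR}\Big(\sum_{u\in\cS:\,\varphi^r(u)=v}\ \sum_{n\in\cR}\zeta^n(u+i)\Big)^+.$$

\begin{lem}\label{lem5}
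If $N\ge h$, then under the unconditioned model
$$\eta_T:=\frac1{(T-1)q}\,E\Big(\sum_v\sum_{|i|\le r}|\wht A_v(i)-A_v(i)|;\ \cA\Big)=O(k^{-6}).$$
\end{lem}

The last lemma, proved in Appendix D, says that a type of fixed level contains almost all the
useful information. Let $s_0=\mode\pi^1$ and $x=\pi^1(s_0+\cdot)$.

\begin{lem}\label{lem6}
Let $N\ge h$ and $\varepsilon>0$. There are a fixed level $j$ and a map $f$, whose values are
probability vectors, such that
$$\limsup_{U\to\infty}\limsup_{T\to\infty}\Eo\|f(\varphi^j(s_0),x)-y_U(s_0+\cdot)\|_1\le\varepsilon.$$
\end{lem}

The map $f$ depends on the model, but the algorithm does not use it. Let $\wht y=[W\wht\pi]$ for the
peak of sequence 1 within $h$ of the first site of $B$. There is at most one such peak. If there is
none, let $\wht y$ be uniform on $B$. Thus $\wht y$ is $\cG$-measurable, and for large $T$ it is
supported within $3h$ of $\tau$.

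\subsubsection{Tail bounds for $\wht y$}

Let $\Omega_1$ be the event that sequence 1 is clean and $|\Delta|\ge\Delta_0$. We first show that for
$\Lambda\ge1$, $|e|\le r$ and $|e+i|\le r$,
\begin{equation}\label{ratio}
\Po(\Omega_1,\ s=\tau-e,\ W(\tau+i)>\Lambda W(\tau))\le3\Lambda^{-1/2}+O(k^{-6}).
\end{equation}
For $W=a$ this is Markov's inequality. For averaging, Lemma \ref{lem4}(d) lets us restrict to $\cA$.
The probability is then at most
$$\frac1{(T-1)q}E\Big(\sum_vA_v(e)\one_{\{\wht A_v(e)<\wht A_v(e+i)/\Lambda\}};\ \cA\Big)
\le\frac{Ea_+}{\Lambda(T-1)q}+2\eta_T=\frac1\Lambda+2\eta_T.$$

For pooling we may restrict to the first event in Lemma \ref{lem4}(c), so that every pooled sequence
has a change-point at $\tau$. A pooled sequence with jump less than $2\theta$ in size contributes
at most $2\sqrt{2r}/k$ to $\log(W(\tau+i)/W(\tau))$, by quietness and (\ref{approx}). There are at
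most $r$ of these. List the other sequences that have a jump $|\Delta_n|\ge2\theta$ at $\tau$. The
pooled ones form an initial segment of this list, say of length $l$. Hence for large $T$,
$$\frac{W(\tau+i)}{W(\tau)}\le2\Pi_l,\qquad\Pi_l=\prod_{n\le l}p_n(i)e^{|i|\Delta_n^2/8},$$
where $n$ now runs along the list. Given all jumps and locations, $\Pi_l^{1/2}$ is a non-negative
supermartingale in $l$. Conditionally, therefore,
\begin{equation}\label{super}
\Po\Big(\sup_{l\ge l_0}\Pi_l>\Lambda\Big)\le\Lambda^{-1/2}
\exp\Big(-\frac{|i|}{16}\sum_{n\le l_0}\Delta_n^2\Big),\qquad\Lambda>0 .
\end{equation}
Taking $l_0=0$ completes the proof of (\ref{ratio}).

Put $b=\Delta_0^2/16$. We have $P(p(i)>e^{-|i|\Delta^2/4}|\Delta)\le e^{-|i|\Delta^2/32}$. By
(\ref{approx}), on $\Omega_1$ and outside an event of probability $Ce^{-bz/2}$,
\begin{equation}\label{anchor}
\wht\pi(\tau+i)\le e^{-2b|i|}\wht\pi(\tau)\ \text{ for all }|i|\ge z,\quad\text{and hence }|s-\tau|<z .
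\end{equation}
Apply (\ref{ratio}) with $\Lambda=\exp(b|i|)$, and sum over the $O(r^2)$ pairs with $|e|<z\le|i|$.
For $1\le z\le r$ this gives
\begin{equation}\label{tailhat}
\Po\big(|\Delta|\ge\Delta_0,\ \wht y(\tau+i)>e^{-b|i|}\text{ for some }|i|\ge z\big)
\le Ce^{-bz/4}+O(k^{-5}).
\end{equation}
Since $\Delta_0$ is arbitrary, the mass of $\wht y$ beyond distance $z$ from $\tau$ tends to 0 in
probability as $T\to\infty$ and then $z\to\infty$. We also obtain
\begin{equation}\label{fourth}
\limsup\Eo(|\med\wht y-\tau|^4;|\Delta|\ge\Delta_0)\le C,
\end{equation}
with $C$ not depending on $U$. To see this, bound the tail of $|\med\wht y-\tau|$ at distances up to
$2r$ by (\ref{tailhat}), noting that $r^4k^{-5}\to0$. At larger distances use (\ref{anchor}) and
$|\med\wht y-\tau|\le r+|s-\tau|$ on $\Omega_1$. The event that sequence 1 is not clean contributes
$O(h^5/M)$.

\subsubsection{Recovery of the oracle posterior}

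We prove that
\begin{equation}\label{recover}
\lim_{U\to\infty}\limsup_{T\to\infty}\Eo\|\wht y-y_U\|_1=0 .
\end{equation}

For known $a$, and on the event that pooling is used, it suffices to show that
$W(\tau+i)/W(\tau)-w_U(i)\to0$ in probability for fixed $i\ne0$ with $\tau+i\in B$. This is because
of (\ref{approx}), (\ref{tailhat}) and Lemma \ref{lem3}(a). For known $a$ it was shown in the proof
of Lemma \ref{lem3}. For pooling, Lemma \ref{lem4}(c) lets us assume $Nq\le M^{-1/4}$, which is case
(S). For fixed $l_0$, with probability tending to 1, the first $\min(K,l_0)$ other sequences with a
change-point at $\tau$ have jumps of size at least $2\theta$ and are pooled. On $\{K\le K_T\}$ the
claim now follows from (\ref{approx}). On $\{K>K_T\}$ both terms tend to 0, by (\ref{super}) with
$l_0$ large.

For averaging, let $N\ge h$, and let $\wht y_{\rm av}$ be $\wht y$ computed with the averaging weights
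whatever the value of $V_k$. Consider the quadratic loss $\ell(y,i)=\|y-\delta_i\|_2^2\in[0,2]$. Let
$f(v,x)$ be any probability vector, possibly depending also on sequences $2,\ldots,N$. By Lemma
\ref{lem1}(a),
\begin{multline}\label{risk}
\Eo\big(\ell(f(\varphi^r(s_0),x),\tau-s_0);\ \cA,\ s_0\in\cS,\ |\tau-s_0|\le r\big)\\
=\frac1{(T-1)q}E\Big(\sum_v\int\sum_{|i|\le r}A_v(i)x(i)\,\ell(f(v,x),i)\,\nu_0(dx);\ \cA\Big).
\end{multline}
If $A_v$ is replaced by $\wht A_v$, the inner sum is minimized by $\wht f(v,x)=[\wht A_vx]$. When
$\wht A_v=0$ we take $\wht f=[x\one_{[-r,r]}]$. Hence the value of (\ref{risk}) at $\wht f$ exceeds its
value at any other $f$ by at most $2\eta_T$.

With probability tending to 1, $s=s_0\in\cS$ and $|\tau-s_0|\le r$. By (\ref{approx}), $\wht\pi/\pi^1$
is then constant on $[s-r,s+r]$ up to a factor $\exp(\pm18r\Delta^2/k)$. So
$\|\wht y_{\rm av}(s_0+\cdot)-\wht f(\varphi^r(s_0),x)\|_1\to0$ in probability. Compare $\wht f$ with
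the map of Lemma \ref{lem6}, which is a function of $(\varphi^r(s_0),x)$ once $r\ge j$. Since
$|\ell(y,i)-\ell(y',i)|\le3\|y-y'\|_1$,
$$\limsup_{U\to\infty}\limsup_{T\to\infty}
\Eo\big(\ell(\wht y_{\rm av},\tau)-\ell(y_U,\tau);\ \cA\big)\le3\varepsilon.$$
The conditional mean of this difference given $\cG$ is $\|\wht y_{\rm av}-y_U\|_2^2$. Also $\cA\in\cG$
in case (S), and $\Po(\cA)\to1$ in the other cases. As $\varepsilon$ is arbitrary,
$\Eo(\|\wht y_{\rm av}-y_U\|_2^2;\cA)\to0$ in the iterated limit. Finally, for every $z$,
$$\|\wht y_{\rm av}-y_U\|_1\le2\sqrt{2z+1}\,\|\wht y_{\rm av}-y_U\|_2+2\sum_{|i|>z}y_U(\tau+i).$$
Lemmas \ref{lem3}(a) and \ref{lem4}(d) now give (\ref{recover}).

\subsubsection{Conclusion}

Since $\cK$ has bounded size, (\ref{fourth}) and (\ref{recover}) remain true for $k=\wht k$, if we let
$\wht y$ be uniform on $B$ when $\wht k\notin\cK$. Lemma \ref{lem4}(b) and (\ref{transfer}) give
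$\alpha_T\to0$. For the mode version they give
$$\beta_T\ge E_Q\,y_U(\mode\wht y)-o(1)\ge E_Q\max y_U-2E_Q\|\wht y-y_U\|_1-o(1).$$
For the median version let $u=\med\wht y$ and $u'=\med y_U$. Since
$\sum_t(|t-u|-|t-u'|)\wht y(t)\le0$,
$$E_Q(|u-\tau|\mid\cG)\le R(y_U)+|u-u'|\,\|\wht y-y_U\|_1 .$$
On $\{|\Delta|\ge\Delta_0\}$ the fourth moment of $u-u'$ under $\Po$ is bounded. This follows from
(\ref{fourth}), Lemma \ref{lem3}(a) and $|u'-\tau|^4\le2\sum_ii^4y_U(\tau+i)$. By (\ref{transfer}) and
(\ref{recover}), the mean of the last term on this event vanishes in the iterated limit. On $\Omega$
we have $d=|u-\tau|$, and the contribution of $\Omega^c$ to $\gamma_T(\Delta_0)$ vanishes by Lemma
\ref{lem4}(b). Lemma \ref{lem3}(b) and Theorem \ref{thm1} complete the proof. $\Box$

\subsection{Proof of Theorem \ref{thm3}}

By Theorems \ref{thm1} and \ref{thm2} and passage to subsequences, it suffices to show in each of the
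three cases that $\beta_T^*\to1$ is equivalent to (\ref{zero}).

First, $\beta^*_T\to1$ if and only if $w(i)\to0$ in probability for all $i\ne0$. Sufficiency follows
from (\ref{tailstar}). For necessity, suppose that $\max y^*\to1$ in probability. The location of the
maximum is tight by (\ref{tailstar}), and $y^*(i)/y^*(0)=w(i)p(i)$ is tight for each $i$. So the
maximum is at 0 with probability tending to 1, and $w(i)\to0$.

The two quantities in (\ref{zero}) are
$$e_1=E\min(1,a_1/a^*),\qquad e_2=E\min(1,1/(Na^*)).$$
In (D), $e_2\le1/(Nq)\to0$, and $w(i)\to0$ if and only if $e_1\to0$. In (S) and (C), $Na_1$ is
tight, so $e_2\to0$ implies $e_1\to0$. In (S), $w(i)\to0$ if and only if $K\to\infty$ in
probability, which is equivalent to $e_2\to0$. In (C), since $m>0$ when $c_0>0$, we have $w(i)=0$
almost surely if and only if $c_0=0$. This too is equivalent to $e_2\to0$, because
$e_2\to c^{-1}\int\min(\lambda,1)dH$. $\Box$

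\appendix

\section{Proof of Lemma \ref{lem1}}

(a) Given $\Delta$, consider a doubly infinite normal sequence whose mean jumps from 0 to $\Delta$
at one site. The profile is the normalized likelihood function of that site. Hence
$dP_u/dP_t=\pi(u)/\pi(t)$, and summing over $u$ gives $d\nu/dP_t=1/\pi(t)$. The restriction of $\nu$
to $\{\mode\pi=s\}$ is $\nu_0$ shifted by $s$, which gives the second statement.

\medskip
(b) The identity follows from (a). It gives $g(t)=\int\sum_sx(s)x(s+t)\,\nu_0(dx)$. The Fourier
transform of $g$ at $\omega$ is therefore
$$\int\Big|\sum_sx(s)e^{\mathrm is\omega}\Big|^2\nu_0(dx)\ge E\{(2\max\pi-1)^+\}^2 .$$
The right side is positive, since $p(\pm1)$ can be arbitrarily small while the other increments of
$S$ are held fixed. The inverse exists by Wiener's lemma, which states that a summable sequence
whose Fourier transform has no zero has a summable convolution inverse.

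\medskip
(c) Condition on $\Delta$. Let $l=\lceil\Delta^{-2}\rceil$ and $Z_\pm=\sum_{i\ge0}p(\pm i)$. By Jensen's
inequality, and by splitting the sum into blocks of length $l$,
$$EZ_+^{-1}\le l^{-2}\sum_{0\le i<l}Ep(i)^{-1}\le\frac el,\qquad
EZ_+^{1/2}\le\sum_{j\ge0}e^{-jl\Delta^2/8}\sqrt l\le9\sqrt l .$$
By (a), $E\|\pi\|_2^2=E\pi(0)\le e/l$. For $s\ge0$, (a) also gives
$$E\|\pi\one_{(s,\infty)}\|_2^2=E\Big(\pi(0)\sum_{i<-s}\pi(i)\Big)
\le EZ_+^{-1}\cdot E\Big(\frac{p(-s)Z'}{Z_-}\Big)^{1/4},$$
where $Z'=\sum_{i\ge0}p(-s-i)/p(-s)$ has the law of $Z_+$ and is independent of $p(-s)$. By the
Cauchy--Schwarz inequality the last factor is at most
$$(e^{-s\Delta^2/8}\,EZ_+^{1/2}\,EZ_+^{-1/2})^{1/2}\le Ce^{-s\Delta^2/16}.$$
Hence $E\chi_s(\pi)\le Cl^{-1}e^{-s\Delta^2/32}$, whose sum over $s\ge0$ is bounded uniformly in
$\Delta$. Negative $s$ are handled by reflection. $\Box$

\section{Proof of Lemma \ref{lem2}}

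Given all profiles and their sites, the mean of $\lambda_t$ is a non-decreasing function of the number
of emissions from $t$. So $m(t)\ge m_{\min}:=\int\lambda e^{-\lambda}dH/\int e^{-\lambda}dH>0$.

Given $\lambda$, the set $\cD=\{\pi_j\}$ is a Poisson process with intensity $\ip\lambda\pi\nu(d\pi)$.
Finitely many of its points have any given mode. Let $\lambda'$ be a conditionally independent copy
of $\lambda$ given $\cD$. For $B=[-n,n]$ and a profile $\pi$, write
$$I=\ip{\lambda\one_B}\pi,\qquad O=\ip{\lambda\one_{B^c}}\pi>0.$$
Define $I'$ and $O'$ in the same way from $\lambda'$, and use a subscript $j$ when $\pi=\pi_j$.
We have
\begin{equation}\label{summable}
\sum_j\ip{\one_B}{\pi_j}/O_j<\infty\quad\text{almost surely.}
\end{equation}
Indeed, finitely many profiles are emitted from $B$, and the sum over the others has mean
$\int\ip{\one_B}\pi d\nu=\#B$.

\medskip
{\it Step 1: a variance bound.}
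For $f\in\ell^1$ let $f'=g^{-1}*f$. By Lemma \ref{lem1}(b), given $\lambda$ the statistic
$\sum_j\ip{f'}{\pi_j}$ has mean $\ip\lambda f$ and variance $\int\ip{f'}\pi^2\ip\lambda\pi d\nu$. The
mean of this variance is $c_0\ip{f'}{g*f'}\le c_0\|f\|_2^2/g_{\min}$. The statistic is a function of
$\cD$, so it is equally close to $\ip{\lambda'}f$. Thus
\begin{equation}\label{variance}
E\ip{\lambda-\lambda'}f^2\le C\|f\|_2^2,
\end{equation}
even when $H$ has infinite variance.

\medskip
{\it Step 2: exchanging $\lambda$ and $\lambda'$ on $B$.}
Relative to the Poisson process with intensity $O\,d\nu$, the law of $\cD$ given $\lambda$ has density
$\exp(-\sum_{t\in B}\lambda_t)\prod_j(1+I_j/O_j)$. Let $\sigma_B$ exchange the restrictions of
$\lambda$ and $\lambda'$ to $B$. By Bayes' formula, for non-negative $\Psi(\cD,\lambda,\lambda')$,
\begin{equation}\label{swap}
E(\varrho_B\,\Psi\circ\sigma_B)=E\Psi,\qquad
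\varrho_B=\prod_j\frac{(I_j'+O_j)(I_j+O'_j)}{(I_j+O_j)(I'_j+O'_j)}=\prod_j(1-u_j),
\end{equation}
where $u_j=(I_j-I'_j)(O'_j-O_j)/(\ip\lambda{\pi_j}\ip{\lambda'}{\pi_j})$. We claim that the family
$1/\varrho_B$, $n\ge1$, is tight.

The Mecke formula (Last and Penrose, 2017, Theorem 4.1) states that for $\Psi\ge0$,
$$E\sum_j\Psi(\pi_j,\cD,\lambda)=\int E\{\ip\lambda\pi\Psi(\pi,\cD\cup\{\pi\},\lambda)\}\,\nu(d\pi).$$
It implies that adding $\pi$ to $\cD$ multiplies the posterior law of $\lambda$ by
$\ip\lambda\pi/\ip m\pi$. Apply this to both copies. For any set ${\cal P}$ of profiles,
(\ref{variance}) then gives
\begin{align*}
E\sum_{j:\pi_j\in{\cal P}}|u_j|&=\int_{\cal P}E\frac{|I-I'|\,|O-O'|}{\ip m\pi}\,d\nu
\le\frac C{m_{\min}}\int_{\cal P}\|\pi\one_B\|_2\|\pi\one_{B^c}\|_2\,d\nu\\
&\le C\int_{\cal P}(\chi_n+\chi_{-n-1})\,d\nu .
\end{align*}
Let ${\cal P}$ consist of the profiles whose mode is farther than $L$ from both $n$ and $-n-1$. The
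bound is at most $2C\int\sum_{|s|>L}\chi_s\,d\nu_0$, which does not depend on $n$ and tends to 0 as
$L\to\infty$ by Lemma \ref{lem1}(c). For large $L$ these profiles therefore contribute a factor of at
least $1/2$ to $\varrho_B$, with probability close to 1.

A profile with mode within $L$ of $n$ contributes at least
$$\frac{\ip{\lambda\one_{(n,\infty)}}{\pi_j}\,\ip{\lambda'\one_{(n,\infty)}}{\pi_j}}
{\ip\lambda{\pi_j}\,\ip{\lambda'}{\pi_j}} .$$
The product of these finitely many numbers is positive, and by stationarity its law does not depend
on $n$. The same holds at the left end of $B$. This proves the claim.

\medskip
{\it Step 3: the limit of $m_B$.}
Different sites are independent. Hence $m_B(0)$ is also the mean of $\lambda_0$ given $\cD$, the
$\lambda_t$ outside $B$, and the list of profiles emitted by each site outside $B$. These
$\sigma$-fields decrease as $B$ grows. So $m_{[-n,n]}(0)$ converges, almost surely and in $L^1$, to a
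limit $m_\infty$ with $E(m_\infty|\cD)=m(0)$.

Given $(\cD,\lambda)$, the sites $t_j$ of the profiles are independent with laws $[\lambda\pi_j]$.
Changing finitely many $t_j$ does not change $\limsup_nm_{[-n,n]}(0)$. By Kolmogorov's zero-one law,
$e^{-m_\infty}$ equals its mean $\xi(\cD,\lambda)$ under this product law. Replacing $\lambda$ by
$\lambda'$ on $B$ changes the law of $t_j$ by at most $(I_j+I'_j)/O_j$ in total variation. By
(\ref{summable}) the two product laws can be coupled to differ in finitely many coordinates. Thus
the replacement leaves $\xi$ unchanged.

Given $\varepsilon>0$, choose $\xi_0$ with values in $[0,1]$, depending on $\cD$ and finitely many
$\lambda_t$, such that $E|\xi-\xi_0|\le\varepsilon$. For large $B$, (\ref{swap}) with
$\Psi=|\xi(\cD,\lambda)-\xi_0(\cD,\lambda)|$ gives
$E(\varrho_B|\xi(\cD,\lambda)-\xi_0(\cD,\lambda')|)\le\varepsilon$. Hence for every $z>0$,
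$$E|\xi(\cD,\lambda)-\xi(\cD,\lambda')|\le\varepsilon+\varepsilon/z+\sup_BP(\varrho_B<z).$$
Let $\varepsilon\to0$ and then $z\to0$. By Step 2 the left side is zero. So $m_\infty$ is a function
of $\cD$, and therefore equals $m(0)$. For any interval $B\supset[-n,n]$, $m_B(0)-m(0)$ is a
conditional expectation of $m_{[-n,n]}(0)-m(0)$. This and stationarity complete the proof. $\Box$

\section{Proofs of Lemmas \ref{lem4} and \ref{lem5}}

The noise parts of $Z^n(t)$ and $D^n(t)$ have variance $2/h$. Each reaches $\theta$ in size with
probability at most $e^{-k^{10}/4}$. For $k\in\cK$ this is negligible, and in particular below $\rho$.

Call a change-point {\it detected} if its sequence has a peak within $h$ of it and no other
change-point within $2h$. There are at most $V_k$ detected change-points in all. By symmetry among
the sequences,
\begin{equation}\label{sizebias}
\Po(\tau\text{ is detected},\ V_k<z)\le\frac{E(V_k;V_k<z)}{N(T-1)q}\le\frac z{N(T-1)q}.
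\end{equation}

{\sc Proof of Lemma \ref{lem4}}.
(a) In a quiet sequence, an average of $h$ consecutive noise terms near $\tau$ is at most
$\eta=k^{-6}$ in size. A single change-point $u$ contributes $\Delta(1-|t-u|/h)^+$ to $Z^n(t)$. A peak
$t$ therefore requires such a $u$ with $|\Delta|\ge\theta-2\eta\ge\theta/2$. Comparison with $Z^n(u)$
gives $|t-u|\le4\eta h/|\Delta|\le h/4$. Conversely, if $|\Delta|\ge2\theta$, the same comparison shows
that the almost surely unique maximizer of $|Z^n|$ within $10h$ of $\tau$ is a peak within $h/4$ of $u$.

Both fitted means are within $\eta$ of the true levels. For $i>0$,
$$\log\frac{\wht\pi(u+i)}{\wht\pi(u)}=-(\wht\mu_+-\wht\mu_-)
\sum_{v=u+1}^{u+i}\Big(X^n(v)-\frac{\wht\mu_++\wht\mu_-}2\Big),$$
and $\log p(i)$ is the same expression with the true levels. The difference is at most
$2\eta k\sqrt i+3\eta|\Delta|i\le9i\Delta^2/k$. The case $i<0$ is symmetric.

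\medskip
(b) First let $k<\frac14\log M$. Let $\xi_t$ be the fraction of sequences that have a change-point at
distance less than $h$ from $t$, or in which the noise part of $Z^n(t)$ reaches $\theta$ in size.
Then $V_k\le N\sum_{t\in\cS}\xi_t$. Given $\tau$, the $\xi_t$ are independent along each residue class
modulo $2h$. For $|t-\tau|\ge h$ their means are at most $2hq+e^{-k^{10}/4}\le e^{-k}/4$. Since
$e^{-2k}\ge T^{-1/2}$, Hoeffding's inequality gives
$$\Po(V_k\ge NTe^{-k})\le2h\exp(-\sqrt T/(Ch)).$$
So $\Po(\wht k<\frac14\log M)$ is negligible.

Next let $k_+=\max\cK$, with window $h_+$. Then $e^{-k_+}\le\rho^{20}$. If $NTe^{-k_+}\le1$, detection
of $\tau$ at $k_+$ implies $\wht k\le k_+$. Otherwise $\rho=q$, and by (\ref{sizebias}) this
implication fails with probability at most $2M^{-19}$.

Let $\Omega$ be the event that $\Gamma>20h_+$, $\wht k\in\cK$, and the following hold for all
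$k\in\cK$: sequence 1 is quiet, $|\Delta|\ge2\theta$, and the noise part of $Z^1$ is less than $\theta$
in size within $\Gamma$ of $\tau$. On $\Omega$, sequence 1 has one peak within $h/4$ of $\tau$. Every
other peak within $\Gamma$ of $\tau$ is within $h$ of another change-point. Each estimate is within
$h$ of its peak, so $\kappa=1$.

We have $\Po(\Gamma\le20h_+)=O(h_+/M)$, and $\Eo\Gamma^4=O(M^4)$. By the bounds above,
$\Po(\Omega^c,\Gamma>20h_+,|\Delta|\ge\Delta_0)=O(M^{-19})$ for every $\Delta_0$. Hence
$\Po(\Omega)\to1$. Since $d\le\Gamma$ when $\kappa=1$, the expectation in (b) is
$O(h_+^3/M)+O(M^{2-19/2})$.

\medskip
(c) If $Nq\le M^{-1/4}$, the expected number of change-points within $20h$ of $\tau$, but not at
$\tau$, is $O(hM^{-1/4})$. Also $N\le1/\rho\le M^C$, so all sequences are quiet except with negligible
probability. If $Nq>M^{-1/4}$, then $N\ge M^{3/4}\ge h$, and we apply (a) and (\ref{sizebias}) with
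$z=\sqrt T$.

\medskip
(d) If $NTq\ge T^{3/8}$, as in cases (C) and (D), then
$\Po(\cA^c)=E(a_+;\cA^c)/((T-1)q)\le2T^{-1/8}$. Otherwise $NT\rho\le T^{3/8}$. Each change-point has at
most one peak within $h$ of it. So on $\cA^c$ we have $\Eo(V_k|a)\le1+Na_++NT\rho\le3T^{3/8}$, and
Markov's inequality applies. $\Box$

\medskip
{\sc Proof of Lemma \ref{lem5}}.
Condition on $a$ and the sequences in $\cF$. The types are then fixed, and the sequences in $\cR$ are
i.i.d. Taking positive parts only reduces the error, so we ignore it.

Given the mean function of sequence $n$, the first factor of $\zeta^n(t)$ is independent of the other
two, and it has mean zero unless $Y^n(t)=1$. Hence
$$|E(\zeta^n(t)|a)-\bar\zeta a(t)|\le2a(t)\sum_{0<|u-t|\le2h}a(u).$$
This bias contributes $O(rhq)$ to $\eta_T$.

Given the mean function, $\zeta^n(t)$ has mean at most $Y^n(t)$ in size, and terms at least $4h$ apart
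are independent. For a set $I$ of sites, with $a(I)=\sum_{t\in I}a(t)$, it follows that
$${\rm Var}\Big(\sum_{t\in I}\zeta^n(t)\Bigm|a\Big)\le a(I)^2+a(I)
+8h\sum_{t\in I}\Big(\rho+\sum_{|u-t|\le2h}a(u)\Big).$$
The number of level-$r$ types is $\exp(O(r^4))=T^{o(1)}$. For each $i$, the Cauchy--Schwarz inequality
therefore bounds the sum over $v$ of the standard deviations by
$$C\sqrt{r/N}\,\big(a_++T^{o(1)}h\sqrt{a_++T\rho}\big).$$
On $\cA$ we have $1/N\le T^{-1/4}a_+$ and $T\rho\le Tq+a_+$. Thus
$\sqrt{(a_++T\rho)/N}\le T^{-1/8}(2a_++Tq)$. Since $Ea_+=(T-1)q$ and $N\ge h$,
$$\eta_T=O\big(rhq+r^{3/2}h^{-1/2}+T^{-1/8+o(1)}\big)=O(k^{-6}).\quad\Box$$

\section{Proof of Lemma \ref{lem6}}

The difference $s_0-\tau$ has a fixed law and is independent of $a$ and of the other sequences. We
may therefore treat it as fixed, and we may assume that $20h<\tau<T-20h$.

\medskip
{\it Step 1: fitted and ideal records.}
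Fix $j$ and let $I=[s_0-j,s_0+j]$. For a sequence $n\ge2$, compare two lists of level-$j$ records at
$s_0$: those of its fitted profiles with mode in $I$, and those of its ideal profiles with mode in $I$.
The first has at most one entry, since peaks are more than $4h$ apart. Let $\iota=0$ if the lists
agree, and otherwise let $\iota$ be one plus the length of the ideal list. We claim that
\begin{equation}\label{match}
\frac{\Eo(\iota|a,\tau,s_0)}{a(\tau)+1/N}\to0\quad\text{in probability.}
\end{equation}

Given $\tau$ and $a(\tau)$, the sequence has a change-point at $\tau$ with probability $a(\tau)$, and
independently at each other site with probability $q$. Fix a large $L'$. There are four contributions.
\begin{enumerate}
\item The expected number of ideal profiles with mode in $I$ that come from sites farther than $L'$
from $\tau$ is at most $q(2j+1)P(|\mode\pi|>L'-j-|s_0-\tau|)$.

\item In a clean sequence with a change-point at $u$, a fitted mode in $I$ is the one that would be
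computed from an infinite sequence with no other change-point. The displacement of that mode from
$u$ has a law that does not depend on $u$, and by (\ref{approx}) it converges to the law of
$\mode\pi$. So the bound in item 1 holds for these fitted profiles too, up to $o(q)$.

\item The sequence fails to be clean with probability $O(hq)(a(\tau)+hq)+o(\rho)$. It has at most
$2L'+1$ ideal profiles from sites within $L'$ of $\tau$.

\item By Lemma \ref{lem4}(a), the probability that the sequence is clean, has its change-point within
$L'$ of $\tau$, and has differing lists is $o(1)(a(\tau)+2L'q)$.
\end{enumerate}
Now $h^2q\to0$, $\rho\le q+1/N$ and $\Eo(q/a(\tau))\le1$. Letting $T\to\infty$ and then $L'\to\infty$,
and using Markov's inequality, gives (\ref{match}).

\medskip
{\it Step 2: many change-points at $\tau$.}
We work on an event on which $Na(\tau)\to\infty$ in probability. In (D) this is the whole space, since
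$\Eo(1/a(\tau))\le1/q$. In (S) and (C) it is $\{K>K_T\}$. Put $\bar a(u)=a(u)/a(\tau)$, with $a=0$
outside its range. Then $\bar a(\tau)=1$ and each $\bar a(u)$ has mean at most 1 given $\tau$.

Let $|s_0-\tau|\le L\le j$. Given $(a,\tau,s_0)$, the sequences in $\cF$ supply candidates for list $L$
independently, with a common subprobability law. By (\ref{match}) this law differs in total variation
by $o_p(a(\tau))$ from
$$\sum_ua(u)P_u(|\mode\pi-s_0|\le L,\ \text{record}\in\cdot\,).$$
Write the total mass of this measure as $a(\tau)Z$. Then $Z\ge P(\mode\pi=0)>0$ and $\Eo Z\le2L+1$.
So with probability tending to 1 the list has its full $j$ entries, and they are then i.i.d.

Let $\bar\pi(t)$ be the average of their rounded values at a site $t$, with $t-s_0$ fixed. As
$T\to\infty$ and then $j\to\infty$,
$$Z\bar\pi(t)-\sum_u\bar a(u)\int\pi(t)\one_{\{|\mode\pi-s_0|\le L\}}\,dP_u\to0$$
in probability. Without the indicator the sum would be $(g*\bar a)(t)$. Removing the indicator
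changes it by an amount with mean at most $P_t(|\mode\pi-s_0|>L)$, by Lemma \ref{lem1}(a). This tends
to 0 as $L\to\infty$.

Choose in turn a large $L_0$, a finitely supported $g'$ close to $g^{-1}$ in $\ell^1$, a large $L$ and
a large $j$. For large $T$, $Z\,(g'*\bar\pi)(t)$ is then as close as we wish to $\bar a(t)$ in
probability, for all $|t-s_0|\le L_0$. Let $f$ be the normalization of
$$(g'*\bar\pi)^+(s_0+i)\,x(i),\qquad|i|\le L_0,$$
and let $f=\delta_0$ when this is undefined. The unknown factor $Z$ cancels. Since
$\ip{\bar a}{\pi^1}\ge\pi^1(\tau)>0$, the vector $f$ is as close as we wish to
$[\bar a\pi^1](s_0+\cdot)$ in expected $\ell^1$ distance.

In (D), the proof of Lemma \ref{lem3} shows that $[\bar a\pi^1]$ is close to $y_U$ for large $U$. In (S)
and (C), $Na(\tau+i)$ is tight for $i\ne0$, so on $\{K>K_T\}$ both vectors approach $\delta_\tau$.

\medskip
{\it Step 3: few change-points at $\tau$.}
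Consider (S) and (C) on $\{K\le K_T\}$, where $Na(\tau)$ is tight. By (\ref{match}), with probability
tending to 1 the fitted and ideal lists agree for all sequences. The number of ideal profiles with
mode in $I$ is tight. By exchangeability, with probability tending to 1 none of them belongs to
$\cR$, since $\#\cR/N\to0$. So $\varphi^j(s_0)$ may be computed from the ideal profiles of sequences
$2,\ldots,N$.

In (S), for large $j$, list $j$ consists of the $K$ profiles at $\tau$ with probability close to 1.
Let $f$ be the normalized product of $x$ and the rounded profiles in this list. By the formula for
$w_U$, it is as close as we wish to $y_U(s_0+\cdot)$ when $j$ and $U$ are large.

In (C) we may assume $c_0>0$, since otherwise $\Po(K\le K_T)\to0$. Define types in the Poisson model
from the randomly ordered profiles. By the Poisson approximation and item 1 of Step 1, the type
$\varphi^j(s_0)$ and the profiles from $B$ converge jointly, in total variation, to those of the
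tilted model. In the untilted model let $m^j(t)=E(\lambda_t|\varphi^j(s_0))$. By stationarity this is a
function of $t-s_0$ and the type. As $j\to\infty$ the types generate $\cD$ and its independent order,
so $m^j(t)\to m(t)$ in $L^1$.

Let $f$ be the normalization of $m^j(s_0+i)x(i)$, $|i|\le j$. By Lemma \ref{lem2}, both $f$ and
$[m_B\one_B\pi^1](s_0+\cdot)$ converge in probability to $[m\pi^1](s_0+\cdot)$ in $\ell^1$, as
$j,U\to\infty$. This remains true under the tilted law, which is absolutely continuous. The proof of
Lemma \ref{lem3} identified $[m_B\one_B\pi^1]$ with the limit of $y_U$.

\medskip
{\it Step 4: choosing between the two maps.}
In (S) and (C), take a large $j$ that is at least the level needed in each of Steps 2 and 3, and take
$j'$ much larger. Use the map of Step 2 if list $j$ of $\varphi^{j'}(s_0)$ has $j'$ entries, and the
map of Step 3 otherwise. On $\{K>K_T,\ |s_0-\tau|\le j\}$ that list is full with probability tending
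to 1. On $\{K\le K_T\}$ it is full with probability as small as we wish. The combined map, of level
$j'$, has the required property. $\Box$

\end{document}
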